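\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Babylonian towers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

This paper shows that the Babylonian tower theorem for ample divisors
is false in every positive characteristic. By a {\it tower }we mean an
infinite sequence of smooth projective varieties
$$X_1\subset X_2\subset X_3\subset\cdots$$
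with compatible ample line bundles $L$, such that $X_n$ is a divisor
in the linear system $|L|$ on $X_{n+1}$. The symmetric powers of a curve
of positive genus form a tower of Picard number at least 2. In Picard
number one, the evident examples are weighted complete intersections.
The problem is whether there are any others.

When the $X_n$ are successive hyperplane sections of fixed codimension in
projective space, there are none, by the theorem of Barth, Van de Ven,
and Tyurin \cite{BV, Barth, Tyurin}. That theorem holds in any
characteristic \cite{Flenner, Coanda}. For ample divisors, Sommese and
Fujita found obstructions to extending a given variety even once
\cite{Sommese, Fujita}, and Mori showed that a weighted complete
intersection of dimension at least 3 extends only to weighted complete
intersections \cite{Mori}. Lopez surveys the subject in \cite{Lopez}.
In characteristic zero, Kodaira vanishing allows one to carry the classical
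argument over to all towers of Picard number one (Corollary \ref{charzero}).
To our knowledge, the case of characteristic $p$ has remained open.
We settle it as follows (Theorem \ref{tower}):

\begin{theorem}
Over every algebraically closed field of characteristic $p>0$, there is
a tower of Picard number one in which no variety $X_n$ with $n\geq 2$ is
isomorphic to a weighted complete intersection.
\end{theorem}

In characteristic 2, for instance, such a tower can begin with a curve of
genus 7 and a line bundle of degree 3. Its members of dimension $n\geq 6$
are Fano varieties with $-K_{X_n}$ numerically equivalent to $(n-5)L$.

The other half of the classical theorem says that a vector bundle of finite
rank on $\P^{\infty}$, or on an infinite-dimensional smooth complete
intersection, is a direct sum of line bundles \cite{BV, Tyurin, Sato}.
On our towers this fails as badly as possible, but it is restored by
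a single Frobenius pullback (Corollary \ref{wild} and
Theorem \ref{frobenius}):

\begin{theorem}
The tower can be chosen to have indecomposable vector bundles of every
rank, and such that the finite-dimensional modules over any
finite-dimensional algebra form a full subcategory of its category of vector
bundles. Nonetheless, for every vector bundle on this tower, the Frobenius
pullback is a direct sum of powers of $L$ on each $X_n$.
\end{theorem}

Each $X_n$ is the quotient of the punctured cone over a singular complete
intersection by a free action of the non-smooth group scheme
$(\alpha_p)^r\rtimes G_m$, and the bundles we construct are pulled back
from the classifying stack of that group. Cutting away the non-free locus
of an action by invariant equations is the method of Godeaux and Serre
\cite{Serre}. Torsors for twisted forms of $\alpha_p$ underlie Raynaud's
counterexample to Kodaira vanishing \cite{Raynaud}. The closest earlier
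constructions are Maddock's regular del Pezzo surfaces \cite{Maddock} and
the irregular Fano fourfold of Waldron and Witaszek \cite{WW}, which are
quotients by rank-one foliations in characteristic 2. What is needed
here, beyond those ideas, is a construction that can be continued forever.
We use a nonlinear action whose non-free locus does not grow when
a variable is added, and for which the new variable is invariant.

We do not classify all towers in characteristic $p$. In particular, we
do not know whether the members of a tower of Picard number one must be
universally homeomorphic to weighted complete intersections, as ours are.

\section{Notation}
\label{notation}

Throughout, $k$ is an algebraically closed field. A {\it tower }over $k$
consists of smooth connected projective varieties $X_n$ of dimension $n$ for
$n\geq 1$, an ample line bundle $L$ on each, and embeddings of $X_n$ in
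$X_{n+1}$ as a divisor in $|L|$ under which $L$ restricts to $L$.
It has {\it Picard number one }if $X_n$ does for all $n\geq 3$.
A {\it vector bundle }on a tower is a sequence of vector bundles $E_n$ on
$X_n$ together with isomorphisms $E_{n+1}|_{X_n}\cong E_n$. A homomorphism
of such bundles is a compatible sequence of homomorphisms.

Graded algebras are finitely generated, graded by the natural numbers, and
equal to $k$ in degree 0. Such an algebra $R$ is a {\it complete
intersection }if it is the quotient of a graded polynomial ring by
a homogeneous regular sequence. It is equivalent to say that the local
ring at the vertex of $\Spec R$ is a complete intersection. In that case,
$\Proj R$ is called a {\it weighted complete intersection}.

For a tower, write $R_n=\oplus_{m\geq 0}H^0(X_n,L^m)$. Since $L$ is ample,
the complement of the vertex in $\Spec R_n$ is the principal $G_m$-bundle
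over $X_n$ associated to $L$. In particular, it is smooth.

We use two standard properties of a complete intersection $Y$ of dimension
$n\geq 1$ in ordinary projective space, singular or not. Its homogeneous
coordinate ring is $\oplus_{m\in\Z}H^0(Y,O(m))$, and so $H^0(Y,O)=k$ and
$H^0(Y,O(m))=0$ for $m<0$. Also, for a vector bundle $V$ on $Y$, Serre
duality gives that $H^i(Y,V(m))=0$ for $i<n$ and $m\ll 0$.

\section{Towers of complete intersections}

In this section, we locate the only possible obstruction to the tower
theorem. The argument is a count of parameters, in the spirit of
\cite{CT, Coanda}.

\begin{proposition}
\label{criterion}
For a tower over $k$, the following are equivalent.

(1) The ring $R_n$ is a complete intersection for every $n\geq 1$.

(2) For some $n\geq 2$, we have $H^1(X_n,L^m)=0$ for all integers $m$.
\end{proposition}

\begin{corollary}
\label{charzero}
Consider a tower of Picard number one. If $k$ has characteristic zero, or
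if all the $X_n$ are Frobenius split, then every $X_n$ is a weighted
complete intersection.
\end{corollary}

\begin{proof}
(Corollary \ref{charzero})
For $n\geq 3$, write $K_{X_n}\equiv c_nL$. By adjunction, $c_{n+1}=c_n-1$.
So $-K_{X_n}$ is ample for $n$ large. Under either hypothesis, Kodaira
vanishing holds on $X_n$; see \cite[Theorem 1.2.9]{BK} for the Frobenius
split case. It gives that $H^1(X_n,L^m)=0$ for $m<0$, and also for $m\geq 0$
because $mL-K_{X_n}$ is then ample. So Proposition \ref{criterion} applies.
\end{proof}

The following lemma will be used again in section \ref{sectionfrob}.

\begin{lemma}
\label{count}
For every graded algebra $R$, there is a number $b$ with the following
property. Let $S$ be a graded algebra with a regular sequence
$z_1,\ldots,z_s$ of elements of degree 1 such that $S/(z_1,\ldots,z_s)=R$.
Then there is an ideal $J\subset k[z_1,\ldots,z_s]$, generated by at most
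$b$ forms of positive degree, and an isomorphism
$$S/JS\cong R\otimes_k k[z]/J$$
of graded $k[z]$-algebras which is the identity modulo $(z)$.
\end{lemma}

\begin{proof}
Fix a homogeneous presentation $R=k[x_1,\ldots,x_l]/(f_1,\ldots,f_h)$, and
lift the $x_i$ to homogeneous elements of $S$. The ring $S$ is free over
$k[z]$, since the $z_i$ form a homogeneous regular sequence. By the graded
Nakayama lemma, it follows that $S=k[x,z]/(F_1,\ldots,F_h)$ for some
homogeneous polynomials
$$F_j=f_j+\sum_{\mu}c_{j\mu}(z)x^{\mu}.$$
Here $x^{\mu}$ runs over the monomials of degree less than $\deg f_j$, and
each $c_{j\mu}$ is a form of positive degree. The number $b$ of pairs
$(j,\mu)$ depends only on the presentation of $R$. Take $J$ to be the
ideal generated by the $c_{j\mu}$.
\end{proof}

\begin{proof}
(Proposition \ref{criterion})
If $R_n$ is a complete intersection and $n\geq 2$, then $R_n$ has depth
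at least 3, which gives (2).

Suppose that (2) holds for $X_n$. Then the map
$H^1(X_{n+1},L^{m-1})\arrow H^1(X_{n+1},L^m)$ is onto for every $m$.
These groups are zero for $m\ll 0$, and hence for all $m$. By induction,
the same vanishing holds on $X_{n+s}$ for every $s\geq 0$. Therefore, each
restriction $R_{n+s+1}\arrow R_{n+s}$ is surjective, and its kernel is
generated by a nonzero element of degree 1. So $S=R_{n+s}$ and $R=R_n$
satisfy the hypothesis of Lemma \ref{count}.

Take $s>b$. Then the ideal $J$ has a zero $\zeta\neq 0$ in $A^s$, and the
fiber of the flat morphism $\Spec S\arrow A^s$ over $\zeta$ is $\Spec R$.
This fiber does not contain the vertex of $\Spec S$, and so $\Spec S$ is
smooth along it. Thus the local ring of $R$ at its vertex is the quotient
of a regular local ring by a regular sequence. That is, $R_n$ is a complete
intersection.

The same argument applies to each $R_{n+s}$. Going down, if $R_j$ is
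a complete intersection with $j\geq 2$, then $H^1(X_j,L^m)=0$ for all $m$.
So $R_{j-1}$ is the quotient of $R_j$ by one nonzero element, and it is
again a complete intersection.
\end{proof}

\section{A nonlinear action of $(\alpha_p)^r$}
\label{action}

From now on, $k$ has characteristic $p>0$. Fix an integer $r\geq 1$.
For $N\geq r$, let $A_N=k[x_1,\ldots,x_N]$ with its usual grading, and
set $x_i=0$ for $i>N$. Define derivations
$$D_a=\sum_{i=1}^N x_{i+a}^p\frac{\partial}{\partial x_i},
\qquad 1\leq a\leq r.$$
They raise degrees by $p-1$, and they generate the action
$x_i\mapsto x_i+\sum_a\epsilon_a x_{i+a}^p$ of $(\alpha_p)^r$. They commute
with the surjection $A_N\arrow A_{N-1}$ that sends $x_N$ to 0.

Let $B_N\subset A_N$ be the graded subring killed by $D_1,\ldots,D_r$.
It contains $x_N$ and the ring $A_N^p=k[x_1^p,\ldots,x_N^p]$. So $B_N$ is
finitely generated, and
$$\pi\colon \P^{N-1}\arrow \Proj B_N$$
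is a finite universal homeomorphism. We use $\pi$ to identify the underlying
spaces. Let
$$\Lambda=\{x_{r+1}=\cdots=x_N=0\}\cong \P^{r-1},$$
and let $Q_N$ be the open subscheme of $\Proj B_N$ complementary to $\Lambda$.
(Thus $Q_r$ is empty.) The point of the construction is that $\Lambda$ is
independent of $N$.

More invariants come from the $(r+1)\times N$ matrix
$$M=\begin{pmatrix}
x_1 & x_2 & \cdots & x_N\\
x_2^p & x_3^p & \cdots & x_{N+1}^p\\
\vdots & \vdots & & \vdots\\
x_{r+1}^p & x_{r+2}^p & \cdots & x_{N+r}^p
\end{pmatrix},$$
whose rows we number from 0 to $r$. The derivation $D_a$ takes row 0
to row $a$ and kills the other rows. So every maximal minor $\Delta_I$ of $M$,
for $I$ a set of $r+1$ columns, is an element of $B_N$ of degree $rp+1$.

\begin{proposition}
\label{quotient}
Let $N>r$.

(1) The variety $Q_N$ is smooth of dimension $N-1$, and $\pi$ is flat of
degree $p^r$ over $Q_N$. The sheaf $L=O(1)$ on $Q_N$ is a line bundle, with
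$L^j=O(j)$ for all $j\in\Z$ and $\pi^*L=O_{\P^{N-1}}(1)$.

(2) Locally on $Q_N$, there are sections $t_1,\ldots,t_r$ of
$O_{\P^{N-1}}(1-p)$ with $D_at_a=1$ and $D_at_b=0$ for $a\neq b$, such that
$\oplus_{j\in\Z}\, O_{\P^{N-1}}(j)$ is free over $\oplus_{j\in\Z}\, L^j$
on the monomials $t_1^{\mu_1}\cdots t_r^{\mu_r}$ with $0\leq\mu_a<p$.

(3) The zero scheme of the section $x_N$ of $L$ on $Q_N$ is $Q_{N-1}$,
and $L$ restricts to $L$.

(4) The complement $Q_N-Q_{N-1}$ is affine. Its coordinate ring is generated
by the functions $x_i^p/x_N^p$ and $\Delta_I/x_N^{rp+1}$.
\end{proposition}

\begin{proof}
Write $A=A_N$ and $B=B_N$. For $r<m\leq N$, let $\delta_m\in A^p$ be the
$r\times r$ minor of $M$ with rows $1,\ldots,r$ and columns
$I_m=\{m-r,\ldots,m-1\}$. In the ring $A[1/\delta_m]$, there are unique
elements $t_1,\ldots,t_r$ such that
$$x_j=\sum_{a=1}^r t_ax_{j+a}^p \qquad\text{for all }j\in I_m.$$
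They have degree $1-p$. Applying $D_a$ to these equations shows that
$D_at_a=1$ and $D_at_b=0$ for $b\neq a$. For $i\notin I_m$, set
$$y_i=x_i-\sum_{a=1}^r t_ax_{i+a}^p=\pm\Delta_{I_m\cup\{i\}}/\delta_m.$$
This is an element of $B[1/\delta_m]$ of degree 1.

The $N$ elements $t_a,y_i$ are related to $x_1,\ldots,x_N$ by an invertible
matrix over $A^p[1/\delta_m]$. So the $p^N$ monomials in $t$ and $y$ with
all exponents less than $p$ span $A[1/\delta_m]$ over $A^p[1/\delta_m]$.
This module is free of rank $p^N$, and so they form a basis. In this basis,
$D_a$ is the $A^p[1/\delta_m]$-linear operator $\partial/\partial t_a$.
We conclude that
\begin{equation}
\label{local}
B[1/\delta_m]=A^p[1/\delta_m][\,y_i: i\notin I_m],\qquad
A[1/\delta_m]=\bigoplus_{0\leq \mu_a<p}B[1/\delta_m]\,t^{\mu}.
\end{equation}

Take a closed point of $\P^{N-1}-\Lambda$, and let $x_m$ be its last
nonzero coordinate. Then $m>r$. At this point, the matrix defining $\delta_m$
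has $x_m^p$ along the antidiagonal and zeros below it. So $\delta_m=\pm x_m^{rp}$
and $y_m=x_m$ there. Thus $Q_N$ is covered by the affine open sets on which
$\delta_m$, $y_m$, and $x_m^p$ are invertible. Let $A'$ and $B'$ be the
localizations of $A$ and $B$ at these three elements. Since $y_m$ is a unit
of degree 1 in $B'$, we have $B'=B'_0[y_m^{\pm 1}]$ and
$A'=A'_0[y_m^{\pm 1}]$. This proves the statements about $L$ in (1),
and (2) follows from (\ref{local}). Also, the regular ring $A'_0$ is free
of rank $p^r$ over $B'_0$. Regularity descends along faithfully flat
homomorphisms, and so $Q_N$ is smooth.

The zero scheme of $x_N$ is covered by the charts with $m<N$. For these,
$\delta_m$ and $t_a$ reduce modulo $x_N$ to the elements of the same names
for $N-1$. Reducing (\ref{local}) modulo $x_N$ shows that
$A_{N-1}[1/\delta_m]$ is free over $B[1/\delta_m]/(x_N)$ on the monomials
$t^{\mu}$. Taking the common kernel of the $D_a$ gives that
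$B_{N-1}[1/\delta_m]=B[1/\delta_m]/(x_N)$. That proves (3).

Finally, $\delta_N=\pm x_N^{rp}$ as a polynomial. So (4) is the degree-zero
part of the first equality in (\ref{local}), for $m=N$.
\end{proof}

The restriction $B_N\arrow B_{N-1}$ is not surjective: the invariant
$x_{N-1}$ of $A_{N-1}$ does not lift to an invariant. We therefore take our
equations from the subring
$$C_N=k[x_i^p,\Delta_I]\subset B_N.$$
Setting $x_N=0$ sends each of these generators to the corresponding generator
of $C_{N-1}$ or to zero. So it gives a surjection $C_N\arrow C_{N-1}$.

\section{The towers}
\label{towers}

\begin{theorem}
\label{tower}
Let $k$ be an algebraically closed field of characteristic $p>0$, and
let $r\geq 1$. There is a tower over $k$ with the following properties.

(1) The tower has Picard number one and degree $L^n=(rp+1)^r$. There is an
integer $c$ such that $-K_{X_n}\equiv (n-c)L$ for all $n$.

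(2) For $n\geq 1$ and $0\leq m<p$, the space $H^0(X_n,L^m)$ has dimension 1.
In particular, $X_n$ is the only divisor in $|L|$ on $X_{n+1}$.

(3) For $n\geq 2$, we have $H^1(X_n,L^{1-p})\neq 0$, and $X_n$ is not
isomorphic to any weighted complete intersection.
\end{theorem}

\begin{proof}
Let $e=p(rp+1)$. We will choose, for every $N\geq r$, elements
$F_1,\ldots,F_r$ of degree $e$ in $C_N$, compatible under restriction, whose
common zero scheme in $Q_N$ is smooth of codimension $r$. Start with
$F_a=x_a^e$ for $N=r$.

Whatever choices are made later, the $F_a$ will then have no common zero
on $\Lambda$. Their zero scheme in $\P^{N-1}$ therefore has dimension
at most $n=N-r-1$. So it is a complete intersection of dimension $n$,
which we call $Y_n$. Let $X_n$ be the zero scheme of the $F_a$ in
$\Proj B_N$. This is a projective scheme of pure dimension $n$, contained
in $Q_N$, and $Y_n=\pi^{-1}(X_n)$.

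Suppose that the equations have been chosen for $N-1$. Lift them arbitrarily
to elements $F_a'$ of degree $e$ in $C_N$. The minor of $M$ formed by the last
$r+1$ columns is $\pm x_N^{rp+1}$. So the elements
$$x_N^e,\qquad x_N^{e-p}x_i^p,\qquad x_N^{(p-1)(rp+1)}\Delta_I$$
all lie in $C_N$. They have degree $e$ and restrict to zero in $C_{N-1}$.
Let $W$ be their linear span. We take $F_a=F_a'+w_a$ for a general point
$(w_1,\ldots,w_r)$ of $W^r$.

To check smoothness, first consider a closed point $P$ of $Q_N-Q_{N-1}$.
By Proposition \ref{quotient}(4), the space $W/x_N^e$ contains 1 and a set of
generators of the coordinate ring of $Q_N-Q_{N-1}$. So it maps onto
$O_{Q_N,P}/\mathfrak{m}_P^2$. Hence the condition that all the $F_a$ vanish
at $P$ with linearly dependent differentials has codimension
$$r+\big((N-1)-r+1\big)=N$$
in $W^r$. Since $Q_N$ has dimension $N-1$, for a general choice this happens
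at no point $P$. Thus $X_n$ is smooth where $x_N\neq 0$. Next, by Proposition
\ref{quotient}(3), the zero scheme of $x_N$ on $X_n$ is $X_{n-1}$ (which is
empty if $n=0$). By induction, it is smooth of dimension $n-1$. So the
tangent space of $X_n$ has dimension at most $n$ at each point of $X_{n-1}$,
and $X_n$ is smooth there too. This completes the induction.

For $n\geq 1$, the complete intersection $Y_n$ is connected, and hence so is
$X_n$. The morphism $\pi\colon Y_n\arrow X_n$ is finite and flat of degree $p^r$,
with $\pi^*L=O(1)$. So $L$ is ample on $X_n$, of degree $e^r/p^r=(rp+1)^r$.
We have constructed a tower.

For $n\geq 3$, the Grothendieck-Lefschetz theorem says that $\Pic Y_n$ is
generated by $O(1)$; it does not require $Y_n$ to be smooth
\cite[XII, Corollaire 3.7]{SGA2}. So every line bundle on $X_n$ is numerically
equivalent to an integer multiple of $L$. Together with the adjunction formula,
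this proves (1).

Because the $F_a$ are invariant, the $D_a$ act on $\oplus_j O_{Y_n}(j)$, and
Proposition \ref{quotient}(2) remains true with $Y_n\arrow X_n$ in place of
$\P^{N-1}-\Lambda\arrow Q_N$. In particular,
\begin{equation}
\label{kernel}
L^j=\{f\in O_{Y_n}(j): D_1f=\cdots=D_rf=0\}
\end{equation}
as sheaves on $X_n$. Let $0\leq m<p$. By (\ref{kernel}), a section of $L^m$
is a form $f\in A_N$ of degree $m$ with each $D_af$ in the ideal
$(F_1,\ldots,F_r)$. Since $m+p-1<e$, it follows that
$$\sum_{i<N}x_{i+1}^p\frac{\partial f}{\partial x_i}=0.$$
The derivatives have degree less than $p$, and so different summands have no
monomial in common. Hence $\partial f/\partial x_i=0$ for all $i<N$. As $m<p$,
this shows that
\begin{equation}
\label{sections}
H^0(X_n,L^m)=k\cdot x_N^m\qquad\text{for }0\leq m<p,
\end{equation}
which proves (2).

For (3), cover $X_n$ by open sets on which there are sections $t_1$ as in
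Proposition \ref{quotient}(2). Their differences on overlaps are killed by all
the $D_a$. By (\ref{kernel}), these differences define a class in
$H^1(X_n,L^{1-p})$. If it were zero, we could correct the sections $t_1$ by
invariant sections so as to obtain a global section $t$ of $O_{Y_n}(1-p)$
with $D_1t=1$. That is impossible, as $H^0(Y_n,O(1-p))=0$.

We now use the theorem of Deligne, Illusie, and Raynaud: if a smooth projective
variety $X$ lifts to the Witt vectors $W_2(k)$, then $H^i(X,H^{-1})=0$ for
every ample line bundle $H$ and every $i<\min(\dim X,p)$
\cite[Corollaire 2.8]{DI}. Thus $X_n$ does not lift to $W_2(k)$ for $n\geq 2$.
But every weighted complete intersection has a flat lift, obtained by lifting
its equations. This proves (3).
\end{proof}

\begin{example}
Let $p=2$ and $r=1$. Then $Y_n$ is a sextic hypersurface in $\P^{n+1}$,
and $D_1$ gives exact sequences
$$0\arrow L^m\arrow \pi_*O_{Y_n}(m)\arrow L^{m+1}\arrow 0.$$
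These determine the Hilbert polynomial:
$$\chi(X_n,L^m)=\binom{m+n-1}{n}+\binom{m+n-3}{n}+\binom{m+n-5}{n}.$$
So $X_1$ has genus 7, and $L$ has degree 3 on it. It follows that $c=5$.
For $n\geq 6$, the variety $X_n$ is Fano and has $\chi(X_n,O)=0$. So it
does not lift to characteristic zero, even over a ramified base.
\end{example}

\section{Vector bundles}

A representation $\varphi$ of the Kronecker quiver with $r$ arrows is a pair
of finite-dimensional vector spaces $U,U'$ with linear maps
$\varphi_1,\ldots,\varphi_r\colon U\arrow U'$. It can be viewed as a
representation of $(\alpha_p)^r\rtimes G_m$ with two weights.

\begin{theorem}
\label{kronecker}
There is a fully faithful functor $\varphi\mapsto E(\varphi)$ from
representations of the Kronecker quiver with $r$ arrows to vector bundles on
the tower of section \ref{towers}. The bundle $E(\varphi)$ is an extension
$$0\arrow U'\otimes L^{1-p}\arrow E(\varphi)\arrow U\otimes O\arrow 0.$$
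If $\varphi$ is indecomposable, then $E(\varphi)$ is indecomposable on $X_n$
for every $n\geq 1$.
\end{theorem}

Already for $r=1$, this gives an indecomposable bundle of rank 2 on the
whole tower.

\begin{corollary}
\label{wild}
Let $r=3$. Then the tower has indecomposable vector bundles of every rank.
For every finite-dimensional $k$-algebra, the category of its finite-dimensional
modules is equivalent to a full subcategory of the vector bundles on the tower.
\end{corollary}

\begin{proof}
(Corollary \ref{wild})
Kronecker's indecomposable pairs of matrices have dimensions $(j,j)$ and
$(j,j\pm 1)$, and so all ranks occur with $\varphi_3=0$. By Brenner, the
finite-dimensional modules over any finite-dimensional algebra embed as a full
subcategory in the finite-dimensional modules over the free algebra
$k\langle u,v\rangle$ \cite{Brenner}. The latter embed fully in the
representations of our quiver, by taking $U=U'$ and $\varphi=(1,u,v)$.
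\end{proof}

\begin{proof}
(Theorem \ref{kronecker})
Fix $n\geq 1$, and write $Y=Y_n$. On the bundle
$$V(\varphi)=(U\otimes O_Y)\oplus (U'\otimes O_Y(1-p)),$$
define operators $\nabla_a\colon V(\varphi)\arrow V(\varphi)\otimes O_Y(p-1)$ by
$$\nabla_a(s,s')=(D_as,\; D_as'-\varphi_a s).$$
They satisfy the Leibniz rule with respect to the $D_a$. Let $E_n(\varphi)$
be their common kernel, a sheaf of $O_{X_n}$-modules. Using the local sections
$t_a$ and (\ref{kernel}), we see that the local sections of $E_n(\varphi)$
are exactly the pairs
$$\Big(s,\; s''+\sum_a t_a\varphi_as\Big)$$
with $s\in U\otimes O_{X_n}$ and $s''\in U'\otimes L^{1-p}$. So $E_n(\varphi)$
is a vector bundle and an extension as stated, and the natural map
$\pi^*E_n(\varphi)\arrow V(\varphi)$ is an isomorphism. The same description
shows that $E_{n+1}(\varphi)$ restricts to $E_n(\varphi)$. This defines the functor.

Let $\psi_a\colon T\arrow T'$ be another representation. By the Leibniz rule,
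homomorphisms $E_n(\varphi)\arrow E_n(\psi)$ correspond to homomorphisms
$h\colon V(\varphi)\arrow V(\psi)$ that commute with every $\nabla_a$.
Since $H^0(Y,O)=k$ and $H^0(Y,O(1-p))=0$, any homomorphism $h$ has the form
$$h(s,s')=(fs+gs',\; f's'),$$
with $f\in\Hom(U,T)$, $f'\in\Hom(U',T')$, and
$g\in \Hom(U',T)\otimes H^0(Y,O(p-1))$. We compute that
$$(\nabla_ah-h\nabla_a)(s,s')=\big((D_ag)s'+g\varphi_as,\;
(f'\varphi_a-\psi_af)s-\psi_ags'\big).$$
So $h$ commutes with the $\nabla_a$ if and only if, for all $a$,
$$f'\varphi_a=\psi_af,\qquad D_ag=0,\qquad g\varphi_a=0,\qquad \psi_ag=0.$$

The first condition says that $(f,f')$ is a homomorphism $\varphi\arrow\psi$.
By (\ref{kernel}) and (\ref{sections}), the second says that $g$ is a constant
matrix times $x_N^{p-1}$. So $g$ vanishes on $Y_{n-1}$. For a homomorphism
defined on the whole tower, the matrix $g$ on $Y_n$ is the restriction of the
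one on $Y_{n+1}$, and hence it is zero. Thus the functor is fully faithful.

Finally, for fixed $n$, the map $h\mapsto (f,f')$ is a surjective ring
homomorphism $\End(E_n(\varphi))\arrow\End(\varphi)$ whose kernel has square
zero. If $\varphi$ is indecomposable, then $\End(\varphi)$ is local. So
$\End(E_n(\varphi))$ is local, and $E_n(\varphi)$ is indecomposable.
\end{proof}

\section{Frobenius pullback}
\label{sectionfrob}

\begin{theorem}
\label{frobenius}
Let $E$ be any vector bundle on the tower of section \ref{towers}, and let $F$
be the absolute Frobenius morphism of $X_n$. Then, for every $n$,
$$F^*E_n\cong L^{pa_1}\oplus\cdots\oplus L^{pa_l}$$
for some integers $a_1,\ldots,a_l$.
\end{theorem}

The proof amounts to a tower theorem for bundles on the singular complete
intersections $Y_n$. It adapts the argument of Coand\u{a} and Trautmann for
projective space \cite{CT}.

\begin{proof}
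By (\ref{kernel}), the $p$th power of a local function on $Y_n$ is a function
on $X_n$. So $F=\pi\circ\gamma$ for a morphism of schemes
$\gamma\colon X_n\arrow Y_n$, and $\gamma^*O(1)=F^*L=L^p$. It therefore suffices
to show that $V=\pi^*E_n$ is a direct sum of line bundles $O(a_i)$ on $Y_n$.
We can assume that $n\geq 2$, since the case $n=1$ follows by restriction.

Let $R$ be the homogeneous coordinate ring of $Y_n$, and let $b$ be the number
given by Lemma \ref{count}. The sum
$$b'=\sum_{j>0}\dim H^1(Y_n,V^*\otimes V(-j))$$
is finite, by section \ref{notation}. Choose $s>b+b'$, and let
$V'=\pi^*E_{n+s}$ on $Y_{n+s}$. The last $s$ coordinates $z_1,\ldots,z_s$ form
a regular sequence in the coordinate ring of $Y_{n+s}$, with quotient $R$.
Let $J$ be the ideal given by Lemma \ref{count}, and set $T=k[z]/J$. Then
$\Proj(R\otimes T)$ is a closed subscheme of $Y_{n+s}$. Inside it, the $j$th
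infinitesimal neighborhood of $Y_n$ is
$$Z_j=\Proj(R\otimes T/T_{>j}).$$
The inclusion of $R$ gives a retraction $\rho\colon Z_j\arrow Y_n$, and the
ideal of $Z_{j-1}$ in $Z_j$ is $O_{Y_n}(-j)\otimes T_j$.

We construct compatible isomorphisms $\rho^*V\cong V'|_{Z_j}$, starting with
the identity for $j=0$, and enlarging $J$ as we go. The obstruction to
extending an isomorphism from $Z_{j-1}$ to $Z_j$ is an element of
$$H^1(Y_n,V^*\otimes V(-j))\otimes T_j,$$
and it is compatible with passing to graded quotients of $T$. Write it in terms
of a basis for the first factor, and divide $T$ by the resulting coefficients
in $T_j$. This kills the obstruction and does not change $Z_{j-1}$. In all,
we add at most $b'$ generators to $J$. Since $s>b+b'$, the final ideal has
a nontrivial zero, which gives a graded surjection $T\arrow k[t]$.

Replace $T$ by $k[t]$. We have found a cone $Z=\Proj R[t]$ in $Y_{n+s}$ such
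that $V'$ is compatibly isomorphic to $\rho^*V$ on all the neighborhoods $Z_j$
of the divisor $Y_n=\{t=0\}$. Set
$$H=\oplus_{m\in\Z} H^0(Y_n,V(m)),\qquad H'=\oplus_{m\in\Z} H^0(Z,V'(m)).$$
For each $m$, the restriction $H^0(Z,V'(m))\arrow H^0(Z_j,V'(m))$ is bijective
for $j$ large. Indeed, $Z$ is a complete intersection of dimension $n+1$, and
so $H^0$ and $H^1$ of $V'(m-j-1)$ on $Z$ vanish for $j$ large. Pulling back
sections by $\rho$ therefore defines a graded $R$-linear map $H\arrow H'$
which splits the restriction $H'\arrow H$. The kernel of that restriction
is $tH'$. So the induced map $H[t]\arrow H'$ is an isomorphism modulo $t$.
Both modules are zero in very negative degrees, and $t$ is a non-zero-divisor
on $H'$. Hence $H[t]\cong H'$.

Since $V'$ is a vector bundle on $Z$, the $R[t]$-module $H'$ is locally free away
from the vertex of $\Spec R[t]$. So $H=H'/(t-1)H'$ is locally free on all of
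$\Spec R$. A finitely generated graded projective $R$-module is free. Thus $V$
is a direct sum of line bundles $O(a_i)$, and the theorem follows.
\end{proof}

\end{document}
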